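\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Mutual information of two intervals]{An elementary calculation of the mutual information of two intervals separated by one site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brightmore, Geh\'er, Its, Korepin, Mezzadri, Mo and Virtanen that the limiting mutual information of two intervals separated by one site, defined through the formula of Jin and Korepin, is $2\ln 2-1$. The Riemann--Hilbert analysis of the original proof is replaced by a quadratic equation, which comes from the fact that the square of the Toeplitz symbol is $1$. The theorem is stated with two limits interchanged. We also prove that the interchange is legitimate.
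\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a quantum system is in a pure state, the entanglement of a subsystem $P$ with its complement is measured by the von Neumann entropy
\begin{equation*}
S(\rho_P)=-\trace(\rho_P\ln\rho_P)
\end{equation*}
of the reduced density matrix $\rho_P$. If $P$ has two parts, then the sum of their entropies minus $S(\rho_P)$ is their \emph{mutual information}. A standard model in which to study these quantities is the XX spin chain, which the Jordan--Wigner transformation turns into a chain of free fermions.

For one interval, Jin and Korepin \cite{JK04} wrote the entropy as a contour integral involving a Toeplitz determinant and derived its logarithmic growth. Several intervals have been studied by means of conformal field theory, exact lattice formulae and numerical computation; see for instance \cite{CCT09,FC10,AEF14}. In \cite{JK11} Jin and Korepin proposed an extension of their formula to disjoint intervals. Brightmore \emph{et al.}~\cite{BGI20} analysed it for a gap of one site and proved that the limiting mutual information is $2\ln 2-1$. Gharakhloo \cite{Gha24} later developed Riemann--Hilbert representations for the determinants that occur when the gap is longer.

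The proof in \cite{BGI20}, which is the only one we know of, rests on the asymptotics of an inner product involving the inverse of a Toeplitz matrix with two Fisher--Hartwig singularities. These asymptotics take up Sections 3--8 of that paper. They use integrable operators, the steepest descent analysis of Deift, Its and Krasovsky \cite{DIK11}, and estimates of confluent hypergeometric parametrices.

In this paper we keep the first step of \cite{BGI20}, the reduction to the inner product, and replace the rest. The inner product converges to its analogue for the semi-infinite Toeplitz operator $T$, simply because $T$ is self-adjoint. We then compute the corner entry of the resolvent of $T$ in two ways, and obtain a quadratic equation for the limit. No asymptotic theorem on Toeplitz determinants and no factorisation of the symbol is needed, and the singularities play no role. The ingredients are classical: the finite section method \cite{BS99}, and the simplest case of the Toeplitz--Hankel product identities used by Widom \cite{Wid76} (see also \cite[Section 2]{BEV24}). We prove what we need of both.

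The theorem of \cite{BGI20} is proved in Sections \ref{sec:prelim}--\ref{sec:final}. Section \ref{sec:limits}, which is not needed for that proof, justifies an interchange of limits that is adopted without proof in \cite{BGI20}.

\section{The main result}

On the unit circle $C$, let $g(z)=1$ for $\Re z>0$ and $g(z)=-1$ for $\Re z<0$. This function has Fourier coefficients $g_0=0$ and $g_l=\frac{2}{\pi l}\sin\frac{\pi l}{2}$ $(l\neq0)$. We shall use only the following properties:
\begin{equation}\label{eq:g}
g^2=1 \ \text{ a.e.},\qquad g_{-l}=g_l\in\R,\qquad g_l=0\ \text{ for even } l.
\end{equation}
The Toeplitz matrix $T_m=T_m[g]=(g_{i-j})_{i,j=1}^m$ is a compression of the operator of multiplication by $g$ on $L^2(C)$, so it is a self-adjoint contraction. With $\phi=g+\lambda$, the Toeplitz determinant $D_m[\phi]=\det(\lambda+T_m)$ therefore has no zeros in
\begin{equation*}
\Omega=\C\setminus[-1,1].
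\end{equation*}

To the subsystem $P=\{1,\dots,m\}\cup\{m+2,\dots,m+n+1\}$ one attaches, following \cite{JK11,BGI20}, the real symmetric matrix
\begin{equation}\label{eq:A}
A=\begin{pmatrix}-T_m & A_{12}\\ A_{12}^T & -T_n\end{pmatrix},
\qquad A_{12}=\left(g_{i-m-1}\,g_{-j}\right)_{i=1,\dots,m;\ j=1,\dots,n},
\end{equation}
and the functions
\begin{equation*}
D(\lambda)=\det(\lambda-A),\qquad
\widehat D(\lambda)=\frac{D(\lambda)}{D_m[\phi]\,D_n[\phi]}\qquad(\lambda\in\Omega).
\end{equation*}
Put
\begin{equation*}
e(x,\lambda)=-\frac{x+\lambda}{2}\ln\frac{x+\lambda}{2}-\frac{x-\lambda}{2}\ln\frac{x-\lambda}{2},
\end{equation*}
with principal logarithms and $0\ln0=0$. For $\varepsilon>0$ the function $e(1+\varepsilon,\cdot)$ is analytic in the simply connected domain
\begin{equation*}
G_\varepsilon=\C\setminus\big((-\infty,-1-\varepsilon]\cup[1+\varepsilon,\infty)\big).
\end{equation*}
Let $\Gamma_\varepsilon$ be any closed contour in $G_\varepsilon\cap\Omega$ that winds once, counterclockwise, around $[-1,1]$. The entropy is defined by
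\begin{equation}\label{eq:S}
S(\rho_P)=\lim_{\varepsilon\searrow0}\frac1{2\pi i}\oint_{\Gamma_\varepsilon}e(1+\varepsilon,\lambda)\frac{d}{d\lambda}\ln D(\lambda)\,d\lambda .
\end{equation}
The entropies $S(\rho_P^{(m)})$ and $S(\rho_P^{(n)})$ of the two intervals are given by the same formula with $D_m[\phi]$ and $D_n[\phi]$ in place of $D$. As in \cite{BGI20}, we take \eqref{eq:A} and \eqref{eq:S} as definitions, and nothing below depends on their physical interpretation. (Note that $A$ is not the principal submatrix of $-T_{m+n+1}$ indexed by $P$.)

\begin{theorem}[{\cite[Theorem 2.1]{BGI20}}]\label{thm:main}
With $m$ and $n$ tending to infinity independently,
\begin{equation}\label{eq:main}
\lim_{\varepsilon\searrow0}\ \lim_{m,n\to\infty}\frac{-1}{2\pi i}\oint_{\Gamma_\varepsilon}e(1+\varepsilon,\lambda)\frac{d}{d\lambda}\ln\widehat D(\lambda)\,d\lambda=2\ln2-1 .
\end{equation}
\end{theorem}

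According to \eqref{eq:S}, the limit of the mutual information itself is obtained by letting $\varepsilon\searrow0$ first. A short additional argument shows that this order gives the same value.

\begin{theorem}\label{thm:order}
We have
\begin{equation*}
\lim_{m,n\to\infty}\left(S(\rho_P^{(m)})+S(\rho_P^{(n)})-S(\rho_P)\right)=2\ln2-1 .
\end{equation*}
\end{theorem}

\section{Some preliminary calculations}\label{sec:prelim}

Write $\langle a,b\rangle=\sum_j a_j\overline{b_j}$, and set
\begin{equation*}
v_m=(g_1,\dots,g_m)^T,\qquad q_m(\lambda)=\left\langle(\lambda+T_m)^{-1}v_m,v_m\right\rangle\qquad(\lambda\in\Omega).
\end{equation*}
The following reduction comes from \cite[Section 3]{BGI20}. We include its proof.

\begin{proposition}\label{prop:det}
On $\Omega$ we have $\widehat D=1-q_mq_n$.
\end{proposition}

\begin{proof}
Reverse the order of the first $m$ coordinates. Since $g_{-l}=g_l$, this leaves $T_m$ unchanged and turns $A_{12}$ into $(g_ig_j)=v_mv_n^T$. In the new coordinates,
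\begin{equation}\label{eq:A-new}
\lambda-A=\begin{pmatrix}\lambda+T_m & -v_mv_n^T\\ -v_nv_m^T & \lambda+T_n\end{pmatrix}.
\end{equation}
Taking the Schur complement of the upper left block and using $\det(I-ab^T)=1-b^Ta$, we get
\begin{equation*}
D(\lambda)=D_m[\phi]\,\det\left(\lambda+T_n-q_m\,v_nv_n^T\right)=D_m[\phi]\,D_n[\phi]\,(1-q_mq_n).\qedhere
\end{equation*}
\end{proof}

Let $\sqrt{\lambda^2-1}$ denote the branch that is analytic in $\Omega$ and asymptotic to $\lambda$ at infinity. The next section proves the following lemma, and Section \ref{sec:final} deduces Theorem \ref{thm:main} from it.

\begin{lemma}\label{lem:main}
As $m\to\infty$, we have $q_m(\lambda)\to\lambda-\sqrt{\lambda^2-1}$ locally uniformly in $\Omega$.
\end{lemma}

\section{Expressing the limit in terms of the Toeplitz operator}\label{sec:operator}

On $\ell^2=\ell^2(\{1,2,\dots\})$ consider the Toeplitz and Hankel operators and the vectors
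\begin{equation*}
T=(g_{i-j})_{i,j\geq1},\qquad H=(g_{i+j-1})_{i,j\geq1},\qquad
\delta=(1,0,0,\dots)^T,\qquad v=H\delta=(g_1,g_2,\dots)^T .
\end{equation*}
Split the standard basis of $L^2(C)$ into $(z^j)_{j\geq1}$ and $(z^{1-j})_{j\geq1}$. Since $g_{-l}=g_l$, multiplication by $g$ has the block matrix
$\left(\begin{smallmatrix}T&H\\H&T\end{smallmatrix}\right)$.
Thus the real symmetric matrices $T$ and $H$ are contractions, and $g^2=1$ says that
\begin{equation}\label{eq:TH}
T^2+H^2=I,\qquad TH=-HT .
\end{equation}
For $\lambda\in\Omega$ define
\begin{equation*}
x=(\lambda+T)^{-1}v,\qquad q(\lambda)=\langle x,v\rangle .
\end{equation*}
Lemma \ref{lem:main} is the combination of the next two propositions.

\begin{proposition}\label{prop:conv}
As $m\to\infty$, we have $q_m\to q$ locally uniformly in $\Omega$.
\end{proposition}

\begin{proof}
Extend $T_m$ and $v_m$ to $\ell^2$ by zeros, which does not change $q_m$. Then $v_m\to v$ in norm and $T_m\to T$ strongly. As $T_m$ is a self-adjoint contraction, $\|(\lambda+T_m)^{-1}\|\leq1/d$ with $d=\dist(\lambda,[-1,1])$. Hence
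\begin{equation*}
(\lambda+T_m)^{-1}v_m-x=(\lambda+T_m)^{-1}\big(v_m-v+(T-T_m)x\big)\longrightarrow0,
\end{equation*}
and so $q_m(\lambda)\to q(\lambda)$. The functions $q_m$ are analytic and $|q_m|\leq\|v\|^2/d$, so the convergence is locally uniform by Vitali's theorem.
\end{proof}

\begin{proposition}\label{prop:quad}
On $\Omega$ we have $q(\lambda)=\lambda-\sqrt{\lambda^2-1}$.
\end{proposition}

\begin{proof}
Since $g_l=0$ for even $l$, the unitary involution $U=\diag(1,-1,1,-1,\dots)$ satisfies $UTU=-T$. As $U\delta=\delta$, it follows that
\begin{equation*}
r:=\left\langle(\lambda+T)^{-1}\delta,\delta\right\rangle=\left\langle(\lambda-T)^{-1}\delta,\delta\right\rangle .
\end{equation*}
We relate $r$ to $q$ in two ways. First, deleting the first row and column of $T$ leaves $T$ again. Therefore
\begin{equation*}
(\lambda+T)\begin{pmatrix}1\\-x\end{pmatrix}
=\begin{pmatrix}\lambda&v^T\\ v&\lambda+T\end{pmatrix}\begin{pmatrix}1\\-x\end{pmatrix}
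=(\lambda-q)\,\delta .
\end{equation*}
Applying $(\lambda+T)^{-1}$ and reading off the first coordinate gives
\begin{equation}\label{eq:first}
1=(\lambda-q)\,r .
\end{equation}
Second, \eqref{eq:TH} gives $(\lambda+T)^{-1}H=H(\lambda-T)^{-1}$ and $H^2=(\lambda+T)(\lambda-T)-(\lambda^2-1)$. Since $v=H\delta$ and $\langle T\delta,\delta\rangle=g_0=0$, we find
\begin{equation}\label{eq:second}
q=\left\langle H^2(\lambda-T)^{-1}\delta,\delta\right\rangle=\lambda-(\lambda^2-1)\,r .
\end{equation}
By \eqref{eq:second} and \eqref{eq:first},
\begin{equation*}
(\lambda-q)^2=(\lambda^2-1)\,r\,(\lambda-q)=\lambda^2-1 .
\end{equation*}
Finally, $q$ is analytic in the connected set $\Omega$ and tends to $0$ at infinity, which fixes the branch.
\end{proof}

\begin{remark}
The value of $q$ is classical. A Schur complement shows that $\lambda-q_m=D_{m+1}[\phi]/D_m[\phi]$. For real $\lambda>1$, Lemma \ref{lem:main} is therefore an instance of Szeg\H{o}'s first limit theorem \cite{Sze15,GS58}, by which this ratio tends to the geometric mean of the positive symbol $\phi$. The value of $r$ can also be read off from the spectral theory of self-adjoint Toeplitz operators; see \cite{Ros60} and \cite[Section 3.2.3]{Cas20}. None of these results is used here. The corresponding lemma of \cite{BGI20} is stated for $|\lambda|>1$ and has an error term $O(m^{-1/4})$, which Theorem \ref{thm:main} does not require.
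\end{remark}

\section{Calculating the mutual information}\label{sec:final}

We now prove Theorem \ref{thm:main}. Put $s=\sqrt{\lambda^2-1}$, so that $q=\lambda-s$ and $q(\lambda+s)=1$. By Proposition \ref{prop:det} and Lemma \ref{lem:main},
\begin{equation*}
\widehat D\longrightarrow1-q^2=2qs\qquad(m,n\to\infty)
\end{equation*}
locally uniformly in $\Omega$. Neither $q$ nor $s$ vanishes there, so the logarithmic derivatives converge uniformly on $\Gamma_\varepsilon$. From $s'=\lambda/s$ and $q'=-q/s$ we obtain
\begin{equation*}
-\frac{d}{d\lambda}\ln(2qs)=\frac1s-\frac{\lambda}{\lambda^2-1}
=\frac1\pi\int_0^\pi\frac{d\theta}{\lambda-\cos\theta}-\frac12\left(\frac1{\lambda-1}+\frac1{\lambda+1}\right).
\end{equation*}
(The integral formula for $1/s$ is elementary for $\lambda>1$, and extends to $\Omega$ by analyticity.) For every $f$ analytic in $G_\varepsilon$, Cauchy's formula now gives
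\begin{equation}\label{eq:limit-f}
\lim_{m,n\to\infty}\frac{-1}{2\pi i}\oint_{\Gamma_\varepsilon}f(\lambda)\frac{d}{d\lambda}\ln\widehat D(\lambda)\,d\lambda
=\frac1\pi\int_0^\pi f(\cos\theta)\,d\theta-\frac{f(1)+f(-1)}2=:\Delta(f).
\end{equation}

Take $f=e(1+\varepsilon,\cdot)$. As $\varepsilon\searrow0$, it converges uniformly on $[-1,1]$ to $e(1,\cdot)$, which vanishes at $\pm1$. The two terms of $e(1,\cos\theta)$ are exchanged by $\theta\mapsto\pi-\theta$, so the left-hand side of \eqref{eq:main} equals
\begin{equation}\label{eq:value}
\Delta\big(e(1,\cdot)\big)=-\frac2\pi\int_0^\pi(1-\cos\theta)\ln\sin\frac\theta2\,d\theta=2\ln2-1 .
\end{equation}
In the last step we used Euler's integral $\int_0^\pi\ln\sin\frac\theta2\,d\theta=-\pi\ln2$ and the integration by parts
$\int_0^\pi\cos\theta\,\ln\sin\frac\theta2\,d\theta=-\int_0^\pi\cos^2\frac\theta2\,d\theta=-\frac\pi2$.
This proves Theorem \ref{thm:main}. \qed

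\section{Interchanging the limits}\label{sec:limits}

In this section we prove Theorem \ref{thm:order}. We work in the coordinates of \eqref{eq:A-new} and put $A_0=\diag(-T_m,-T_n)$, so that $\widehat D(\lambda)=\det(\lambda-A)/\det(\lambda-A_0)$. The bound in the next proposition is the usual spectral shift estimate for a perturbation of finite rank, compare \cite{Kre53}.

\begin{proposition}\label{prop:shift}
The spectrum of $A$ lies in $[-1,1]$. Moreover, for every real absolutely continuous $f$ on $[-1,1]$, the difference $\Delta_{m,n}(f)=\trace f(A_0)-\trace f(A)$ satisfies
\begin{equation*}
|\Delta_{m,n}(f)|\leq\|f'\|_{1}:=\int_{-1}^1|f'(t)|\,dt .
\end{equation*}
\end{proposition}

\begin{proof}
Let $u=(y,w)\in\R^m\oplus\R^n$, and put $a=\langle y,v_m\rangle$ and $b=\langle w,v_n\rangle$. The matrices
\begin{equation*}
I\pm T_{m+1}=\begin{pmatrix}1&\pm v_m^T\\ \pm v_m&I\pm T_m\end{pmatrix}
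\end{equation*}
are positive semidefinite. Testing them on $(\mp a,y)$ gives $\langle(I\pm T_m)y,y\rangle\geq a^2$. In the same way $\langle(I\pm T_n)w,w\rangle\geq b^2$. Hence
\begin{equation*}
\langle(I\mp A)u,u\rangle\geq a^2+b^2\mp2ab\geq0,
\end{equation*}
which is the first claim.

For $B\in\{A,A_0\}$, let $N_B(t)$ be the number of eigenvalues of $B$ greater than $t$. It is the largest dimension of a subspace on which the quadratic form of $B-t$ is positive definite. The quadratic forms of $A$ and $A_0$ differ by $2ab$, so they agree on the hyperplane $a=0$. Intersecting a subspace with this hyperplane lowers its dimension by at most one, and so $|N_{A_0}(t)-N_A(t)|\leq1$. The second claim now follows from
\begin{equation*}
\trace f(B)=(m+n)f(-1)+\int_{-1}^1f'(t)N_B(t)\,dt.\qedhere
\end{equation*}
\end{proof}

Let $h=e(1,\cdot)$. This function is absolutely continuous on $[-1,1]$, with $h'(t)=\frac12\ln\frac{1-t}{1+t}$. Since $\Gamma_\varepsilon$ encloses all the eigenvalues of $A$ and $A_0$, the residue theorem turns \eqref{eq:S} into
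\begin{equation*}
S(\rho_P^{(m)})+S(\rho_P^{(n)})-S(\rho_P)=\Delta_{m,n}(h).
\end{equation*}
For the same reason, \eqref{eq:limit-f} says that $\Delta_{m,n}(p)\to\Delta(p)$ for every polynomial $p$. Also $|\Delta(f)|\leq\max f-\min f\leq\|f'\|_1$ for real absolutely continuous $f$, because $\Delta(f)$ is the difference of two averages of $f$. Applying this bound and Proposition \ref{prop:shift} to $f=h-p$, with $p$ a real polynomial, we get
\begin{equation*}
\limsup_{m,n\to\infty}|\Delta_{m,n}(h)-\Delta(h)|\leq2\|h'-p'\|_1 .
\end{equation*}
The right-hand side can be made arbitrarily small, since polynomials are dense in $L^1[-1,1]$. By \eqref{eq:value} we have $\Delta(h)=2\ln2-1$, and Theorem \ref{thm:order} follows. \qed

\section{Conclusions}

For a gap of one site, the limiting mutual information is determined by the three algebraic properties \eqref{eq:g} of the symbol. They force the equation $(\lambda-q)^2=\lambda^2-1$, and the constant $2\ln2-1$ then appears as the mean of the entropy function $e(1,\cdot)$ with respect to the arcsine law on $[-1,1]$. The two limits in \eqref{eq:main} may be taken in either order.

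The approximation argument of Section \ref{sec:limits} uses only the absolute continuity of $h$. It therefore also gives the limit $\Delta(h_\alpha)$ for the R\'enyi functions $h_\alpha(t)=\frac1{1-\alpha}\ln\left[\left(\frac{1+t}2\right)^\alpha+\left(\frac{1-t}2\right)^\alpha\right]$, where $\alpha>0$ and $\alpha\neq1$. On the other hand, we have relied on $A_{12}$ having rank one, and the problem posed in \cite{BGI20} of a gap that grows with $m$ and $n$ is not addressed here.

\end{document}
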